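\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\def\Tr{\mathrm{Tr}\,}
\def\re{\mathrm{Re}\,}
\def\diag{\mathrm{diag}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\k{\kappa}
\def\lam{\lambda}
\def\ve{\varepsilon}
\def\Uo{U^{\mathrm{out}}}
\def\Ui{U^{\mathrm{in}}}
\title{\bf A Direct Proof of the Finite Branch Theorem \\
for Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki showed that a solution of the sixth Painlev\'e equation with
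finitely many branches at a fixed singular point has a convergent
Puiseux-Laurent expansion there, and hence that finitely many-valued
global solutions are algebraic. We give a short self-contained proof,
valid for all parameters. It uses the Schlesinger system, Liouville's
theorem and Cramer's rule, and it treats all monodromy data at once.
On the way we show that every solution is, near a fixed singular
point, a quotient of two convergent series in complex powers and
logarithms.
\end{abstract}

\section{Introduction} \label{sec:intro}

This article concerns solutions of the sixth Painlev\'e equation that
return to themselves after finitely many turns around a fixed
singular point. A theorem of Iwasaki \cite{Iwasaki} says that their
singularity at that point is algebraic. Our purpose is to prove this
by elementary means.

We keep the normalization of \cite{Iwasaki}. Let
$\k = (\k_0,\dots,\k_4) \in \C^5$ satisfy
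$2\k_0+\k_1+\k_2+\k_3+\k_4 = 1$, and put
\[
\begin{array}{rcl}
D(x) &=& x(x-1)(x-z), \\[1mm]
L(x) &=& \k_1(x-1)(x-z) + (\k_2-1)x(x-1) + \k_3 x(x-z).
\end{array}
\]
Then $\PVI(\k)$ is the system
\begin{equation} \label{eqn:PVI}
\frac{dq}{dz} = \frac{\partial H}{\partial p}, \qquad
\frac{dp}{dz} = -\frac{\partial H}{\partial q}
\end{equation}
on $Z = \P^1-\{0,1,\infty\}$, where
\[
z(z-1)H = D(q)p^2 - L(q)p + \k_0(\k_0+\k_4)(q-z).
\]
The three omitted points are its {\sl fixed singular points}. A local
solution is a pair $(q,p)$ of meromorphic functions. By the
Painlev\'e property it continues meromorphically along all paths in
$Z$, and the result is a {\sl global solution}. This property is used
below only in the assertion about global solutions.

\begin{definition} \label{def:finite}
A solution near $z=0$ is a {\sl finite branch} solution if, for some
$n \ge 1$, the substitution $z = \tilde z^n$ turns $q$ and $p$ into
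single-valued meromorphic functions on a punctured disk
$0<|\tilde z|<\rho$. It is an {\sl algebraic branch} solution if
these functions are meromorphic at $\tilde z=0$ as well. At $1$ and
$\infty$ one uses the coordinates $1-z$ and $1/z$.
\end{definition}

\begin{theorem}[Iwasaki \cite{Iwasaki}] \label{thm:main}
Let $\k$ be arbitrary. At each fixed singular point, all finite
branch solutions of $\PVI(\k)$ are algebraic branch solutions.
Consequently the algebraic solutions of $\PVI(\k)$ are exactly the
global solutions with finitely many branches.
\end{theorem}

What has to be excluded is an essential singularity or an
accumulation of poles at $\tilde z=0$. The proof in \cite{Iwasaki}
does this by exhaustion. It locates all finite branch solutions on
resolved cubic surfaces, stratum by stratum in the parameter space,
and then constructs enough convergent Puiseux series to account for
them. This suggests a question.

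\begin{problem} \label{prob:main}
Can one bound the growth of a given finite branch solution without
first finding all of them?
\end{problem}

One can, and the reason is a property that every solution has.

\begin{definition} \label{def:series}
A {\sl power-log series} is the germ, as $\lam \to 0$ through
positive values, of a function $F(e_1(\lam),\dots,e_m(\lam))$, where
$F$ is holomorphic near $0 \in \C^m$ and
\begin{equation} \label{eqn:ej}
e_j(\lam) = \lam^{\mu_j}(\log\lam)^{l_j}, \qquad
\re\mu_j>0, \quad l_j \in \Z_{\ge0}.
\end{equation}
These germs form a ring. It is an integral domain, since they are
real-analytic for small $\lam>0$. We denote its field of fractions
by $\F$.
\end{definition}

\begin{theorem} \label{thm:quotient}
Let $0<|z_0|<1$, and let $(q,p)$ be any solution of $\PVI(\k)$ that
is holomorphic along the segment $J = \{\lam z_0 : 0<\lam\le1\}$.
Then $q(\lam z_0)$ and $p(\lam z_0)$ belong to $\F$.
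\end{theorem}

The argument has three parts, of which the first two give
Theorem \ref{thm:quotient}.
\begin{enumerate}
\item {\sl Comparison}: The solution defines a Fuchsian system with
poles $0$, $z$, $1$, $\infty$. We compare its fundamental matrix at
time $\lam z_0$ with the one at time $z_0$, once as it stands and
once after a dilation by $\lam$. The first ratio is holomorphic
outside a fixed circle and the second is holomorphic inside it.
\item {\sl Reduction}: These two facts form a linear equation for the
fundamental matrix. Time enters it only through $\lam$, $\lam^C$ and
$\lam^{I-C}$, where $C$ is a constant matrix chosen so that all three
tend to zero. The equation reduces to a finite linear system, which
we solve by Cramer's rule.
\item {\sl Growth}: An element of $\F$ has at most power growth on
some open sector of the $\log\lam$-plane. However narrow, such a
sector covers a whole punctured disk, so a single-valued element of
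$\F$ has at most a pole.
\end{enumerate}

Several of these ideas come from earlier work. The separation of the
linear problem into an inner and an outer part goes back, for
Painlev\'e VI, to Jimbo \cite{Jimbo}; the case-by-case asymptotic
theory that grew out of it is surveyed in \cite{Guzzetti}. Bolibrukh
\cite{Bolibrukh} studied the collision of poles in Schlesinger
families. Following him, Vyugin \cite{Vyugin} announced power and
logarithmic expansions for all solutions, in a more restrictive form
than Theorem \ref{thm:quotient}, with a sketch of a proof by gluing.
The use of Fredholm theory to obtain meromorphic dependence on
isomonodromic times is familiar from Malgrange \cite{Malgrange}.
Closest to our second step are the Fredholm determinants of
Gavrylenko and Lisovyy \cite{GL} (see also \cite{CGL}), which are
built from auxiliary three-point systems for generic monodromy. Our
simplification is to let the given system at time $z_0$ serve as both
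auxiliary systems, and to require no invertibility in the limit
$\lam \to 0$. No inverse monodromy problem has to be solved, and so
resonant and reducible monodromy need no attention.

There is also a proof of the global half of Theorem \ref{thm:main} by
Cousin \cite{Cousin}. It covers Garnier systems, for connections
without apparent poles, and it proceeds through braid group orbits,
the lifting of projective representations and a logarithmic
Riemann-Hilbert correspondence on projective varieties. None of the
results mentioned in these two paragraphs is assumed here.

\begin{remark}
The method of \cite{Iwasaki} also produces a list of the finite
branch solutions. We neither use that list nor recover it.
\end{remark}

The sections follow the steps above. In \S\ref{sec:schlesinger} we
pass from $\PVI(\k)$ to the Schlesinger system. The comparison is
made in \S\ref{sec:extension}. The reduction occupies
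\S\ref{sec:reduction}, which ends with the proof of
Theorem \ref{thm:quotient}. In \S\ref{sec:sector} we obtain the
growth estimate and deduce Theorem \ref{thm:main}.

\section{Schlesinger System} \label{sec:schlesinger}

A dot denotes $\partial/\partial z$, a prime denotes
$\partial/\partial x$, and $s = z(z-1)$. Thus (\ref{eqn:PVI}) reads
\begin{equation} \label{eqn:qp}
s\dot q = 2D(q)p - L(q), \qquad
s\dot p = -D'(q)p^2 + L'(q)p - \k_0(\k_0+\k_4).
\end{equation}
For $2\times2$ matrices $A_i(z)$, the pair of linear equations
\begin{equation} \label{eqn:lax}
Y' = AY, \qquad \dot Y = -\frac{A_2}{x-z}\,Y, \qquad
A = \frac{A_1}{x}+\frac{A_2}{x-z}+\frac{A_3}{x-1},
\end{equation}
is compatible exactly when the $A_i$ satisfy the
{\sl Schlesinger system}
\begin{equation} \label{eqn:schlesinger}
\dot A_1 = \frac{[A_2,A_1]}{z}, \qquad
\dot A_3 = \frac{[A_2,A_3]}{z-1}, \qquad
\dot A_1+\dot A_2+\dot A_3 = 0.
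\end{equation}
The matrix $N(x) = D(x)A(x,z)$ is a polynomial in $x$ of degree at
most two, with $N(z) = sA_2$. In terms of it the compatibility
condition is
\begin{equation} \label{eqn:N}
s(x-z)\dot N(x) = -sN(x) + x(x-1)N(z) + [N(x),N(z)].
\end{equation}
The next lemma is classical \cite[Appendix C]{JM}. We include the
computation to show that no value of $\k$ is lost.

\begin{lemma} \label{lem:lax}
Let $(q,p)$ be a solution of $\PVI(\k)$, holomorphic along $J$, with
$q \not\equiv 0,1,z$. Then $(\ref{eqn:schlesinger})$ has a solution,
holomorphic along $J$, such that
\begin{equation} \label{eqn:recover}
N_{12}(x) = k(x-q), \qquad N_{11}(q) = D(q)p
\end{equation}
for some nowhere vanishing function $k = k(z)$.
\end{lemma}
{\it Proof}.
The change $(\k_0,\k_4) \mapsto (\k_0+\k_4,-\k_4)$ does not affect
$H$, so we may suppose $\k_4 \ne 1$. Put $\alpha = -\k_0$ and
$\delta = 1-\k_0-\k_4$, so that $\delta-\alpha = 1-\k_4 \ne 0$. Put
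also $T(x) = L(x)+x(x-1) = (\alpha+\delta)x^2+\cdots$. The conditions
\[
A_1+A_2+A_3 = \diag(\alpha,\delta), \qquad
\Tr A_i = \k_i, \qquad \det A_i = 0
\]
are preserved by (\ref{eqn:schlesinger}), because each $\dot A_i$ is
a commutator with $A_i$. They are equivalent to
\begin{equation} \label{eqn:cond}
N = \begin{pmatrix} a & b \\ c & d \end{pmatrix}
= \diag(\alpha,\delta)\,x^2+O(x), \qquad
a+d = T, \qquad D \mid \det N.
\end{equation}

If $kD(q) \ne 0$, then exactly one $N$ satisfies (\ref{eqn:recover})
and (\ref{eqn:cond}). Indeed we must have $b = k(x-q)$, $d = T-a$ and
$a = \alpha(x-q)^2+\beta(x-q)+D(q)p$ for some $\beta$. The linear
polynomial $(\det N)/D$ has slope $\alpha\delta$ and takes the value
$p\,d(q)$ at $q$, so that
\begin{equation} \label{eqn:c}
k(x-q)\,c = ad - D\cdot\{\alpha\delta(x-q)+p\,d(q)\}.
\end{equation}
The right-hand side vanishes at $q$ and has degree at most three. The
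only remaining requirement, $\deg c \le 1$, is
\[
(\delta-\alpha)\beta
= p\{T(q)-D(q)p\} + \alpha\delta(3q-z-1) - \alpha T'(q).
\]
Thus $N = N(x;z,q,p,k)$ is determined, and it is a polynomial in
$x,z,q,p,k^{\pm1}$.

Now let such an $N$ evolve locally by (\ref{eqn:N}), and define
$q,p,k$ by (\ref{eqn:recover}). In the rest of this paragraph
polynomials in $x$, and their partial derivatives, are evaluated at
$x=q$. In the $(1,2)$ entry of (\ref{eqn:N}), the coefficient of
$x^2$ and the value at $x=q$ give
\begin{equation} \label{eqn:kq}
s\dot k = \k_4(z-q)k, \qquad s\dot q = q(q-1)+a-d = 2Dp-L.
\end{equation}
The $(1,1)$ entry at $x=q$, divided by $q-z$, and the derivative of
(\ref{eqn:c}) give
\[
s\dot a = (q+z-1)a - q(q-1)a' + \alpha D + kc, \qquad
kc = (ad)' - D'pd - \alpha\delta D.
\]
Differentiating $a = Dp$ along the flow, we have
$\dot a + a'\dot q = D\dot p + \{D'\dot q-q(q-1)\}p$. Substitution of
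the preceding formulas yields
\[
sD\dot p = (T'+q+z-1)a + \alpha(1-\delta)D - D'pa - q(q-1)(D'-s)p.
\]
Since $D'-s = (q-z)(3q+z-2)$ and $T'-2q+1 = L'$, division by $D$
gives the second equation of (\ref{eqn:qp}). So $(q,p)$ solves
$\PVI(\k)$.

Finally, take the solution $(q,p)$ in the statement and a nonzero
solution $k$ of the linear equation in (\ref{eqn:kq}). Then
$N(x;z,q,p,k)$ is holomorphic along $J$. Near a point of $J$ at which
$D(q) \ne 0$, it agrees with the solution of (\ref{eqn:N}) having the
same initial value, by uniqueness for (\ref{eqn:qp}) and
(\ref{eqn:kq}). Hence it satisfies (\ref{eqn:N}) along all of $J$.
\hfill $\Box$

\section{Inner and Outer Extensions} \label{sec:extension}

Fix any solution of (\ref{eqn:schlesinger}) that is holomorphic along
$J$. The region $\{(x,z) : z \in J,\ |z|<|x|<1\}$ has the homotopy
type of a circle. On it the compatible pair (\ref{eqn:lax}) has a
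many-valued fundamental matrix $Y(x,z)$, which is multiplied on the
right by a constant matrix $e^{2\pi iE}$ when $x$ turns once around
the origin. We choose the logarithm $E$ so that its eigenvalues have
real parts in $[0,1)$. For a small $\ve>0$, the matrix $C = E+\ve I$
then has the following property:
\begin{equation} \label{eqn:C}
\mbox{all eigenvalues of $C$ and of $I-C$ have positive real part.}
\end{equation}
For $0<\lam\le1$ put
\[
W(x,\lam) = Y(x,\lam z_0)\,x^{-E}, \qquad V(x) = W(x,1).
\]
The matrix $W(x,\lam)$ is single-valued, holomorphic and invertible
for $\lam|z_0|<|x|<1$, and
\begin{equation} \label{eqn:AW}
A(x,\lam z_0) = (W'+WE/x)\,W^{-1}.
\end{equation}

\begin{lemma} \label{lem:extension}
For $|z_0|<|x|<1$ and $0<\lam\le1$, let
\[
\Phi = W(x,\lam)V(x)^{-1}, \qquad
\Psi = W(\lam x,\lam)\,\lam^C\,V(x)^{-1}.
\]
\begin{enumerate}
\item $\Phi$ extends to a holomorphic invertible matrix on
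$|z_0|<|x|\le\infty$, equal to $I$ at $\infty$.
\item $\Psi$ extends to a holomorphic invertible matrix on $|x|<1$.
\end{enumerate}
\end{lemma}
{\it Proof}.
We have $\Phi = Y(x,\lam z_0)Y(x,z_0)^{-1}$ and
$\Psi = \lam^{\ve}Y(\lam x,\lam z_0)Y(x,z_0)^{-1}$. Both equal $I$ at
$\lam=1$, and (\ref{eqn:lax}) gives
\[
\frac{\partial\Phi}{\partial\lam}
= -\frac{z_0A_2}{x-\lam z_0}\,\Phi, \qquad
\lam\frac{\partial\Psi}{\partial\lam}
= \Bigl(\ve I+A_1+A_2+\frac{\lam x}{\lam x-1}A_3\Bigr)\Psi,
\]
where $A_i = A_i(\lam z_0)$. These are linear differential equations
in $\lam$ with a parameter $x$. The coefficient of the first is
holomorphic for $|z_0|<|x|\le\infty$ and vanishes at $\infty$. That
of the second is holomorphic for $|x|<1$. Their fundamental solutions
normalized at $\lam=1$ are the required extensions. \hfill $\Box$

\section{Reduction to Finite Dimensions} \label{sec:reduction}

We turn Lemma \ref{lem:extension} into an equation for $W$. Fix $r$
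with $|z_0|<r<1$. Let $\B$ be the Banach algebra of Laurent series
$X = \sum_{j\in\Z}X_jx^j$ with $2\times2$ matrix coefficients and
finite norm $\|X\| = \sum|X_j|r^j$, where $|\cdot|$ is the operator
norm. It contains every matrix holomorphic near the circle $|x|=r$,
in particular $V^{\pm1}$. We write $X = X_++X_-$, where $X_+$
collects the terms with $j\ge0$.

Let $u = (\zeta,P,Q) \in \C^9$ consist of a number $|\zeta|<1$ and
two $2\times2$ matrices. Define operators on $\B$ by
\[
\begin{array}{rcl}
\Uo_uX &=& \displaystyle
X_+ + \sum_{j\ge0}\zeta^jX_{-j-1}\,Q\,x^{-j-1}, \\[5mm]
\Ui_uX &=& \displaystyle
X_- + \sum_{j\ge0}\zeta^jX_j\,P\,x^j, \\[5mm]
\T(u)X &=& \bigl((\Uo_uX)V^{-1}\bigr)_+
+ \bigl((\Ui_uX)V^{-1}\bigr)_-.
\end{array}
\]
They are bounded and depend holomorphically on $u$. We shall evaluate
them on the curve
\[
u(\lam) = (\lam,\lam^C,\lam^{I-C}) \qquad (0<\lam<1).
\]
By (\ref{eqn:C}) and the Jordan normal form, each coordinate of
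$u(\lam)$ is a linear combination of functions (\ref{eqn:ej}). Hence
$u(\lam)\to0$ as $\lam\to0$, and $F(u(\lam))$ is a power-log series
whenever $F$ is holomorphic near $0 \in \C^9$.

On this curve the operators have a simple meaning. Given $X \in \B$,
the matrix
\begin{equation} \label{eqn:U}
U(x) = X_+(x) + X_-(x/\lam)\,\lam^{-C}
\end{equation}
is continuous on the annulus $\lam r\le|x|\le r$ and holomorphic
inside it. For $|x|=r$ we have
\[
\Uo_{u(\lam)}X = U(x), \qquad \Ui_{u(\lam)}X = U(\lam x)\,\lam^C.
\]
The choice $X^{\lam} := W_+(x,\lam)+W_-(\lam x,\lam)\lam^C \in \B$
gives $U = W(\cdot,\lam)$.

\begin{lemma} \label{lem:unique}
For $0<\lam<1$ the operator $\T(u(\lam))$ is injective, and it sends
$X^{\lam}$ to $I$.
\end{lemma}
{\it Proof}.
Lemma \ref{lem:extension} gives
$\T(u(\lam))X^{\lam} = \Phi_++\Psi_- = I$. Suppose that
$\T(u(\lam))X = 0$, and define $U$ by (\ref{eqn:U}). Then
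$U(x)V(x)^{-1}$ has only negative powers of $x$, and
$U(\lam x)\lam^CV(x)^{-1}$ has only nonnegative ones. The boundary
values of $G = UW^{-1}$ on the annulus are
\[
G(x) = U(x)V(x)^{-1}\cdot\Phi^{-1}, \qquad
G(\lam x) = U(\lam x)\lam^CV(x)^{-1}\cdot\Psi^{-1}
\qquad (|x|=r).
\]
By Lemma \ref{lem:extension} and Morera's theorem, $G$ extends
holomorphically across both boundary circles to all of $\P^1$, and
$G(\infty)=0$. Liouville's theorem gives $G=0$. Hence $U=0$ and
$X=0$. \hfill $\Box$

\begin{lemma} \label{lem:cramer}
There are a scalar function $\Delta$ and a $\B$-valued function
$\Xi$, both holomorphic near $u=0$, such that for all small $\lam>0$,
\[
\Delta(u(\lam)) \ne 0, \qquad
X^{\lam} = \Xi(u(\lam))/\Delta(u(\lam)).
\]
\end{lemma}
{\it Proof}.
For $R \in \B$ put $K_RX = (X_+R)_-+(X_-R)_+$. Then
$\|K_R\|\le\|R\|$, and $K_R$ has finite rank when $R$ is a Laurent
polynomial. We have $\T(0)X = XV^{-1}-K_{V^{-1}}X$. Choose a Laurent
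polynomial $R$ with $\|V^{-1}-R\|<1/\|V\|$, and put
$S(u) = \T(u)+K_R$. The operator
\[
S(0) : X \mapsto XV^{-1}-K_{V^{-1}-R}X
\]
is invertible by the Neumann series. So $S(u)^{-1}$ exists and is
holomorphic near $u=0$.

Let $\B_0$ be the finite-dimensional space spanned by $I$ and the
range of $K_R$. The operator $\T(u)S(u)^{-1} = 1-K_RS(u)^{-1}$ maps
$\B_0$ into itself. Call its restriction $M(u)$, and put
\[
\Delta(u) = \det M(u), \qquad
\Xi(u) = S(u)^{-1}\bigl(\mathrm{adj}\,M(u)\bigr)I,
\]
where $\mathrm{adj}$ is the adjugate. At $u = u(\lam)$, the map
$M(u)$ is injective by Lemma \ref{lem:unique}, so $\Delta(u)\ne0$.
Cramer's rule gives $\T(u)\Xi(u) = \Delta(u)I$, and
Lemma \ref{lem:unique} then identifies $\Xi(u)/\Delta(u)$ with
$X^{\lam}$. \hfill $\Box$ \par\medskip

Note that $\Delta(0)$ is allowed to vanish. This is why no condition
on the monodromy appears.

\medskip\noindent
{\it Proof of Theorem $\ref{thm:quotient}$}.
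Suppose first that $q \not\equiv 0,1,z$, and apply the above to the
Schlesinger solution of Lemma \ref{lem:lax}. Fix $x$ with $0<|x|<r$.
The values at $x$ of the series $\Uo_uX$ and of its derivative are
bounded linear functions of $X$, holomorphic in $u$ for
$|\zeta|<|x|/r$. Since $W = \Uo_{u(\lam)}X^{\lam}$,
Lemma \ref{lem:cramer} shows that the entries of $W(x,\lam)$ and
$W'(x,\lam)$ lie in the field $\F$. By (\ref{eqn:AW}) so do the
entries of $N(x)$. Using three values of $x$, we see that all
coefficients of the polynomial $N$ have entries in $\F$. Now
(\ref{eqn:recover}) gives $k,q,p \in \F$, because neither $k$ nor
$D(q)$ vanishes identically.

If $q \equiv 0$, $1$ or $z$, then the second equation of
(\ref{eqn:qp}) is a Riccati equation. Take a nonzero solution $y_2$
of $s\dot y_2 = D'(q)p\,y_2$ and put $y_1 = py_2$. Then
\[
s\dot y_1 = L'(q)y_1-\k_0(\k_0+\k_4)y_2, \qquad
s\dot y_2 = D'(q)y_1.
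\]
This linear system has at most a simple pole at $z=0$. It therefore
has a fundamental matrix $G(z)z^{\Lambda}$, with $G$ meromorphic at
$0$ and $\Lambda$ constant \cite[Chapter 4]{CL}. After multiplication
by a high power of $\lam$, its entries along $J$ are power-log
series. Hence $p = y_1/y_2 \in \F$. \hfill $\Box$

\section{One Sector Suffices} \label{sec:sector}

So far the finiteness of the branching has played no role. It enters
through the following lemma.

\begin{lemma} \label{lem:sector}
Let $h(t)$ be meromorphic on a punctured disk about $t=0$. If its
restriction to the positive real axis belongs to $\F$, then $h$ is
meromorphic at $0$.
\end{lemma}
{\it Proof}.
Write $gh=f$, where $f$ and $g\ne0$ are power-log series in the same
functions $e_1,\dots,e_m$. We use the variable $w = \log t$, so that
$e_j = w^{l_j}e^{\mu_jw}$. Since $\re\mu_j>0$, there are $\eta>0$ and
an open sector $\Sigma$ with vertex $0$, containing the negative real
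axis, on which
\[
|w| \le -2\,\re w, \qquad \re(\mu_jw) \le -2\eta|w|
\quad (j=1,\dots,m).
\]
On $\Sigma$ we have $e_j = O(e^{-\eta|w|})$. Hence $f$ and $g$ are
holomorphic and bounded for large $w\in\Sigma$, and
$g(w)h(e^w) = f(w)$ there by the identity theorem.

A monomial of degree $d$ in $e_1,\dots,e_m$ has the form
$w^le^{\mu w}$ with
\begin{equation} \label{eqn:degree}
\re(\mu w) \le -2\eta d\,|w| \qquad (w\in\Sigma).
\end{equation}
In particular each exponent $\mu$ comes from only finitely many
monomials. Collecting terms in the absolutely convergent series for
$g$, we get $g = \sum_{\mu}c_{\mu}(w)e^{\mu w}$ with polynomials
$c_{\mu}$, not all zero.

Choose a unit vector $\omega\in\Sigma$ for which the numbers
$\re(\mu\omega)$ are pairwise distinct; this excludes only countably
many directions. By (\ref{eqn:degree}), only finitely many of these
numbers exceed any given bound. So among the exponents with
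$c_{\mu}\ne0$ there is exactly one, say $\nu$, that maximizes
$\re(\mu\omega)$. Fix an integer $d_0>|\nu|/\eta$. By
(\ref{eqn:degree}) again, every monomial with
$\re(\mu\omega)\ge\re(\nu\omega)$ has degree less than $d_0$.
Taylor's formula with remainder of order $d_0$ therefore gives
\[
e^{-\nu w}g(w) = c_{\nu}(w) + g_1(w)
+ O\bigl(e^{(|\nu|-\eta d_0)|w|}\bigr),
\]
where $g_1$ is a finite linear combination of functions
$w^le^{(\mu-\nu)w}$ with $\re((\mu-\nu)\omega)<0$. The last two terms
tend to zero as $w\to\infty$ in a sufficiently narrow open sector
$\Sigma'\subset\Sigma$ around $\omega$. The nonzero polynomial
$c_{\nu}$ stays away from zero for large $w$. It follows that
\[
|h(e^w)| \le \mathrm{const}\cdot e^{|\nu||w|}
\le \mathrm{const}\cdot|e^w|^{-2|\nu|}
\qquad (w\in\Sigma',\ |w| \mbox{ large}).
\]
Every vertical line far enough to the left meets $\Sigma'$ in an
interval longer than $2\pi$. Thus $h(t) = O(|t|^{-2|\nu|})$ on a full
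punctured neighborhood of $0$, and Riemann's removable singularity
theorem shows that $h$ has at most a pole. \hfill $\Box$

\medskip\noindent
{\it Proof of Theorem $\ref{thm:main}$}.
Consider a finite branch solution at $z=0$, with lift
$(\tilde q,\tilde p)$ under $z = \tilde z^n$. The lift has at most
countably many poles. So we can choose $\tilde z_0$ in the punctured
disk, with $|\tilde z_0|<1$, such that the segment
$\{t\tilde z_0 : 0<t\le1\}$ contains none of them. By
Theorem \ref{thm:quotient} with $z_0 = \tilde z_0^n$, the functions
$\tilde q(\lam^{1/n}\tilde z_0)$ and $\tilde p(\lam^{1/n}\tilde z_0)$
belong to $\F$. The field $\F$ is stable under the substitution
$\lam = t^n$, so Lemma \ref{lem:sector} applies to
$\tilde q(t\tilde z_0)$ and $\tilde p(t\tilde z_0)$. Both are
meromorphic at the origin, as required.

The points $1$ and $\infty$ are carried to $0$ by the standard
symmetries
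\[
\begin{array}{ll}
(z,q,p) \mapsto (1-z,\,1-q,\,-p), \qquad &
\k_1 \leftrightarrow \k_3, \\[1mm]
(z,q,p) \mapsto (1/z,\,q/z,\,zp), \qquad &
\k_2 \leftrightarrow \k_3.
\end{array}
\]
These substitutions replace $H$ by $-H$ and by
$-z^2H+zqp-\k_0(\k_0+\k_4)z$ respectively. They therefore preserve
$dp\wedge dq-dH\wedge dz$ and send solutions to solutions. They also
respect both notions in Definition \ref{def:finite}. This proves the
local assertion at all three points.

Finally, let a global solution have finitely many branches. A loop
around a fixed singular point permutes them, so each of them is a
finite branch solution there, and hence an algebraic branch solution.
The elementary symmetric functions of the branches of $q$ are then
single-valued and meromorphic on $Z$, with at most poles at $0$, $1$
and $\infty$. They are thus rational, and $q$ is algebraic. The same
holds for $p$. Conversely, an algebraic solution has only finitely
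many branches. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Bolibrukh} A.~A.~Bolibrukh,
{\it On isomonodromic confluences of Fuchsian singularities},
Proc. Steklov Inst. Math. {\bf 221} (1998), 117--132.

\bibitem{CGL} M.~Cafasso, P.~Gavrylenko and O.~Lisovyy,
{\it Tau functions as Widom constants},
Comm. Math. Phys. {\bf 365} (2019), 741--772; arXiv:1712.08546.

\bibitem{CL} E.~A.~Coddington and N.~Levinson,
{\it Theory of ordinary differential equations},
McGraw-Hill, New York, 1955.

\bibitem{Cousin} G.~Cousin,
{\it Algebraic isomonodromic deformations of logarithmic connections
on the Riemann sphere and finite braid group orbits on character
varieties}, Math. Ann. {\bf 367} (2017), 965--1005; arXiv:1501.02753.

\bibitem{GL} P.~Gavrylenko and O.~Lisovyy,
{\it Fredholm determinant and Nekrasov sum representations of
isomonodromic tau functions},
Comm. Math. Phys. {\bf 363} (2018), 1--58; arXiv:1608.00958.

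\bibitem{Guzzetti} D.~Guzzetti,
{\it A review of the sixth Painlev\'e equation},
Constr. Approx. {\bf 41} (2015), 495--527; arXiv:1210.0311.

\bibitem{Iwasaki} K.~Iwasaki,
{\it Finite branch solutions to Painlev\'e VI around a fixed singular
point}, Adv. Math. {\bf 217} (2008), 1889--1934; arXiv:0704.0679.

\bibitem{Jimbo} M.~Jimbo,
{\it Monodromy problem and the boundary condition for some Painlev\'e
equations}, Publ. Res. Inst. Math. Sci. {\bf 18} (1982), 1137--1161.

\bibitem{JM} M.~Jimbo and T.~Miwa,
{\it Monodromy preserving deformation of linear ordinary differential
equations with rational coefficients II},
Physica D {\bf 2} (1981), 407--448.

\bibitem{Malgrange} B.~Malgrange,
{\it Sur les d\'eformations isomonodromiques I. Singularit\'es
r\'eguli\`eres}, in: Math\'ematique et Physique, Progr. Math.
{\bf 37}, Birkh\"auser, Boston, 1983, 401--426.

\bibitem{Vyugin} I.~V.~Vyugin,
{\it Expansions for solutions of the Schlesinger equation at a
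singular point}, arXiv:1212.2176.

\end{thebibliography}
\end{document}
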